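\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fT}{\mathfrak{T}}

\title[The $P_2^1$ Margolis homology of $\tmf$]{The $P_2^1$ Margolis homology of $\tmf$ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

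\begin{abstract}
Bhattacharya, Bobkova and Thomas calculated the $P_2^1$ Margolis homology of $\tmf$ and constructed a basis for it by recursion. We give a short proof of their theorem. After an acyclic subcomplex is discarded, $P_2^1$ acts as a second elementary symmetric function of commuting square-zero operators. A linear change of variables turns this function into $a_1b_1+a_2b_2+\cdots$, and the K\"unneth theorem then produces exactly their basis, in closed form. We also write down a cycle in $H_*(\tmf)$ for each basis element. The proof applies to the smash powers of $\tmf$ as well.
\end{abstract}

\maketitle
\tableofcontents

\begin{conv}
Spectra are $2$-local and homology has coefficients in $\FF$. We write $\NN=\{0,1,\dots\}$, $\NN_+=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The index sets $I,J,K,L$ are finite, and $y_I$ means $\prod_{i\in I}y_i$.
\end{conv}

\section{Introduction}\label{sec:intro}

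The cohomology of the connective spectrum $\tmf$ of topological modular forms is $\cA/\!/\cA(2)$, where $\cA$ is the mod $2$ Steenrod algebra \cite{Mathew}. Calculations with $\tmf$ therefore lead to modules over $\cA(2)$. Four square-zero elements, $Q_0$, $Q_1$, $Q_2$ and $P_2^1$, detect whether a bounded below $\cA(2)$-module is free \cite{AM,Margolis}. We will need two of them, and we abbreviate
\[
Q:=Q_1,\qquad P:=P_2^1 .
\]
In the Milnor basis \cite{Milnor} they are dual to $\xi_2$ and $\xi_2^2$. They commute with each other \cite{AM}.

\begin{defn}[\cite{Margolis}]
For a vector space $V$ with a square-zero operator $P$, the \emph{Margolis homology} is $\cM(V,P):=\ker P/\operatorname{im}P$. We call $V$ a \emph{complex}, and say that it is \emph{acyclic} if $\cM(V,P)=0$. For a spectrum $X$ we put $\cM(X,P):=\cM(H_*(X),P)$, using the right action of $\cA$.
\end{defn}

On the homology of a ring spectrum the Cartan formula reads
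\begin{equation}\label{eq:cartan}
\begin{aligned}
Q(fg)&=Q(f)g+fQ(g),\\
P(fg)&=P(f)g+Q(f)Q(g)+fP(g).
\end{aligned}
\end{equation}
The term $Q(f)Q(g)$ prevents us from calculating $\cM(\tmf,P)$ one polynomial generator at a time. The answer was found by Bhattacharya, Bobkova and Thomas \cite{BBT}. It has the form
\[
\cM(\tmf,P)\cong\bigoplus_{K\subset\NN_+}\cS_K\otimes\cM(M_K,P),
\]
where $\cS_K$ is an exterior algebra, $M_K$ is a complex of dimension $2^{|K|}$, and $\cM(M_K,P)$ has a recursively defined basis $\cB_K$. The full statement, including the basis and a module structure, is Theorem~\ref{thm:main} below.

The proof in \cite{BBT} has two stages. The first sets up a spectral sequence from a filtration by length, identifies its differentials, and uses its collapse at $E_3$ to reduce to an exterior algebra $\cR$. The second decomposes each $M_K\subset\cR$ inductively as a module over the Hopf algebra $\Lambda(Q,P)$. It relies on a splitting of the three-fold tensor product and on a freeness theorem for finite dimensional Hopf algebras.

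We replace each stage by one observation.
\begin{enumerate}
\item The complex $\cR$ is already a quotient of $H_*(\tmf)$. The kernel is spanned by monomials and is built from mapping cones of identity maps, so it is acyclic (Proposition~\ref{prop:quotient}).
\item On $M_K$ the operator $P=\sum_{i<j}q_iq_j$ is multiplication by a $2$-form in an exterior algebra. In suitable coordinates this form is $\sum_k a_kb_k$, and in those coordinates the K\"unneth theorem does apply (Proposition~\ref{prop:kunneth}).
\end{enumerate}
The two choices at each step of the recursion for $\cB_K$ turn out to be the two factors of $a_kb_k$. The only homological tools in the proof are the long exact sequence and the K\"unneth theorem over a field.

Several ingredients have earlier sources. The objects $\cR$, $\cS_K$, $M_K$, $\cB_K$ and the splitting in Lemma~\ref{lem:split} come from \cite{BBT}; we reprove what we use. The cancellation in (1) is the usual one for a Koszul complex, and the same pairs of generators cancel under the differential $d_0$ of \cite{BBT}. The complex $M_K$ can be identified with the complex of subsets of $K$ under the two-step boundary map. Wildon \cite{Wildon} determined its homology, as a representation of the symmetric group, by an inductive argument. Symplectic bases for $2$-forms are classical, and Gow \cite{Gow} showed that in characteristic $2$ the homology of an exterior algebra under contraction with a symplectic form is the spin module. The K\"unneth calculation in (2) is the dual of that calculation, without the group action. What we contribute is the quotient map, the coordinates that reduce the recursion of \cite{BBT} to this calculation, and the cycles of Proposition~\ref{prop:cycles}.

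\subsection*{Motivation}
The groups $\cM(\tmf^{\wedge m},P)$ govern the $h_{2,1}$-periodic part of the algebraic $\tmf$-resolution. Behrens, Mahowald and Quigley use the calculation of \cite{BBT} for this purpose in their work on the Hurewicz image of $\tmf$ \cite{BMQ}. For such applications it is convenient to have closed formulas for the classes and for cycles representing them.

\subsection*{Organization of the paper}
Section~\ref{sec:action} describes the action of $P$ on $H_*(\tmf)$ and reduces the problem to $\cR$. Section~\ref{sec:variables} makes the change of variables and proves the main theorem. Section~\ref{sec:other} treats $\tmf^{\wedge m}$ and $(B\mathbb{Z}/2^{\times k})_+$.

\section{Action of $P_2^1$ and the exterior quotient}\label{sec:action}

Let $\zeta_n\in\cA_*$ be the conjugate of $\xi_n$. By \cite{Mathew}, the homology of $\tmf$ is the subcomodule algebra
\[
\fT:=H_*(\tmf)=\FF[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\zeta_5,\dots]\subset\cA_* .
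\]
The right action of $\cA$, which we write as $a(f)$, is obtained by pairing with the left factor of the coproduct $\zeta_n\mapsto\sum_i\zeta_i\otimes\zeta_{n-i}^{2^i}$ \cite{Milnor}. Since $\zeta_2=\xi_2+\xi_1^3$ and no $\zeta_i$ has degree $6$, we have $Q(\zeta_n)=\zeta_{n-2}^4$ and $P(\zeta_n)=0$ for $n\geq2$.

\begin{notn}
For $i\in\NN$ put
\[
x_i:=\zeta_{i+3},\qquad t_i:=\zeta_{i+1}^4,\qquad u_i:=x_i^2,\qquad v_i:=t_i^2 .
\]
Apart from $x_0$ and $t_0$, these \emph{letters} lie in $\fT$.
\end{notn}

By \eqref{eq:cartan} we have $Q(f^2)=0$ and $P(f^2)=Q(f)^2$. Hence
\begin{equation}\label{eq:letters}
Q(x_i)=t_i,\qquad P(u_i)=v_i,
\end{equation}
and all other values of $Q$ and $P$ on letters are zero.

Write each exponent as $e_0+2e_1+4e_2+8e_3$ with $e_0,e_1,e_2\in\{0,1\}$. This puts every monomial of $\fT$ in a unique \emph{normal form}
\begin{equation}\label{eq:normal}
v^\alpha u_L\,t_I\,x_J,\qquad L\subset\NN,\quad I,J\subset\NN_+,
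\end{equation}
where $v^\alpha$ is an arbitrary monomial in $v_0,v_1,\dots$, and every such expression occurs. When we say that a monomial \emph{contains} a letter, we always refer to its normal form. From \eqref{eq:cartan} and \eqref{eq:letters} we obtain
\begin{equation}\label{eq:P}
P(v^\alpha u_Lt_Ix_J)=\sum_{l\in L}v_l\,v^\alpha u_{L-\{l\}}t_Ix_J+\sum_{\substack{j,k\in J\\ j<k}}v^\alpha u_L\,t_jt_kt_I\,x_{J-\{j,k\}}.
\end{equation}
To bring the terms on the right to normal form, one only has to replace any $t_j^2$ by $v_j$.

\begin{defn}
Let $\cR:=\Lambda(t_i,x_i\mid i\in\NN_+)$. Let $q_i$ be the derivation $t_i\,\partial/\partial x_i$ of $\cR$. The $q_i$ commute and square to zero. Define operators on $\cR$ by
\[
Q:=\sum_iq_i,\qquad P:=\sum_{i<j}q_iq_j .
\]
Let $\pi\colon\fT\to\cR$ be the linear map which sends $t_Ix_J$ to $t_Ix_J$, and sends every monomial containing some $u_i$ or $v_i$ to zero.
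\end{defn}

\begin{prop}\label{prop:quotient}
The map $\pi$ commutes with $P$ and induces an isomorphism
\[
\cM(\tmf,P)\cong\cM(\cR,P).
\]
\end{prop}

\begin{proof}
For $n\in\NN$, let $\cN_n$ be the span of the monomials which contain $u_i$ or $v_i$ for some $i<n$. Then $0=\cN_0\subset\cN_1\subset\cdots$, and the union is $\ker\pi$. By \eqref{eq:P}, the operator $P$ never removes a $v_i$, and it removes a $u_i$ only by changing it to $v_i$. So each $\cN_n$ is a subcomplex. Modulo $\ker\pi$, formula \eqref{eq:P} for $P(t_Ix_J)$ loses exactly its terms with a repeated $t_j$, and becomes the formula for $P$ on $\cR$. Thus $\pi$ is a surjective map of complexes, and it suffices to show that every $\cN_{n+1}/\cN_n$ is acyclic.

Let $D\subset\fT/\cN_n$ be spanned by the monomials which do not contain $u_n$. It is a subcomplex, because $P$ never creates a $u_n$. Multiplying such a monomial by $u_n$ or $v_n$ just adds that letter to its normal form. Hence each element of $\cN_{n+1}/\cN_n$ is uniquely $u_nf+v_ng$ with $f,g\in D$, and
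\[
P(u_nf+v_ng)=u_nP(f)+v_n\bigl(f+P(g)\bigr).
\]
If this is zero, then $f=P(g)$, and so $u_nf+v_ng=P(u_ng)$.
\end{proof}

\section{The change of variables}\label{sec:variables}

For $K\subset\NN_+$, define subspaces of $\cR$ by
\[
\cS:=\Lambda(t_ix_i\mid i\in\NN_+),\qquad
\cS_K:=\Lambda(t_ix_i\mid i\notin K),\qquad
M_K:=\FF\langle t_Ix_{K-I}\mid I\subset K\rangle .
\]
Every $q_i$ preserves $M_K$, so $M_K$ is a subcomplex.

\begin{lem}\label{lem:split}
The operator $P$ on $\cR$ is $\cS$-linear. Multiplication is an isomorphism of complexes $\bigoplus_K\cS_K\otimes M_K\to\cR$, where $P$ acts on the factors $M_K$ only.
\end{lem}

\begin{proof}
The derivation $q_i$ kills every $t_jx_j$, because $t_i^2=0$. So $q_i$ is $\cS$-linear, and hence so is $P$. Multiplication is a bijection on monomial bases: $t_Ix_J$ is the product of $t_{I\cap J}x_{I\cap J}\in\cS_K$ and $t_{I-J}x_{J-I}\in M_K$, where $K$ is the symmetric difference of $I$ and $J$.
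\end{proof}

If $|K|=n$, the increasing bijection $[n]\to K$ identifies $M_{[n]}$ with $M_K$. To calculate $\cM(M_{[n]},P)$ we introduce, for $k\geq1$, the operators
\[
a_k:=q_1+\dots+q_{2k-1}+q_{2k+1},\qquad b_k:=q_{2k}+q_{2k+1}.
\]

\begin{prop}\label{prop:kunneth}
Let $r=\lfloor n/2\rfloor$. The elements
\begin{equation}\label{eq:basis}
c_1c_2\cdots c_r\,Q^{\epsilon}(x_{[n]}),\qquad c_k\in\{a_k,b_k\},\quad 0\leq\epsilon\leq n-2r,
\end{equation}
are cycles, and their classes form a basis of $\cM(M_{[n]},P)$.
\end{prop}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. The map $f\mapsto f(x_{[n]})$ identifies $\Lambda(q_1,\dots,q_n)$ with $M_{[n]}$. Under this identification $q_i$ acts by multiplication for $i\leq n$, and $q_i=0$ for $i>n$. Put $s_j=q_1+\dots+q_j$. Then $a_kb_k=s_{2k-1}q_{2k}+s_{2k}q_{2k+1}$, and therefore
\begin{equation}\label{eq:symplectic}
P=\sum_{j=2}^{2r+1}s_{j-1}q_j=a_1b_1+\dots+a_rb_r .
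\end{equation}
The relations
\[
s_{2r+1}=Q,\qquad s_{2k-1}=s_{2k+1}+b_k,\qquad s_{2k}=a_k+b_k
\]
show that $a_1,b_1,\dots,a_r,b_r,Q$ span the $n$-dimensional space of linear forms in the $q_i$. If $n=2r$ we may omit $Q=s_{2r}=a_r+b_r$. In both cases we have a basis of the linear forms. Every linear form squares to zero, so this basis is a set of exterior generators:
\[
\Lambda(q_1,\dots,q_n)=\Lambda(a_1,b_1)\otimes\dots\otimes\Lambda(a_r,b_r)\otimes
\begin{cases}\FF,&n=2r,\\ \Lambda(Q),&n=2r+1.\end{cases}
\]
By \eqref{eq:symplectic} this is a tensor product of complexes in the ordinary sense. The differential is multiplication by $a_kb_k$ on $\Lambda(a_k,b_k)$, and zero on the last factor. On $\Lambda(a_k,b_k)$ it sends $1$ to $a_kb_k$ and kills the other three monomials, so the homology has basis $\{a_k,b_k\}$. The K\"unneth theorem finishes the proof.
\end{proof}

It remains to recognize \eqref{eq:basis} as the basis of \cite{BBT}.

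\begin{defn}[{\cite[\S3]{BBT}}]\label{def:B}
Define $H_k\subset M_{[2k+1]}$ by $H_0:=\{x_1\}$ and
\[
H_k:=\{\,Q(hx_{2k+1})\,x_{2k},\ \ h\,Q(x_{2k}x_{2k+1})\mid h\in H_{k-1}\}.
\]
Put $\cB_\emptyset:=\{1\}$ and
\[
\cB_{[2r+1]}:=H_r\cup Q(H_r),\qquad
\cB_{[2r]}:=\{\,Q(h)\,x_{2r},\ \ h\,t_{2r}\mid h\in H_{r-1}\}.
\]
For $|K|=n$, let $\cB_K\subset M_K$ be the set corresponding to $\cB_{[n]}$.
\end{defn}

\begin{rem}
We have stated the recursion as it is used in the inductive proof and the examples of \cite[\S3]{BBT}. The displayed definition in the arXiv version has misprints in its index ranges, and has $Q(h)x_{2k+1}x_{2k}$ for the first element of $H_k$. The latter cannot be what is meant, since $P(t_1x_2x_3)=t_1t_2t_3$.
\end{rem}

\begin{lem}\label{lem:match}
The set $\cB_{[n]}$ consists of the elements \eqref{eq:basis}.
\end{lem}

\begin{proof}
For $h\in M_{[2k-1]}$, the Leibniz rule for the $q_i$ gives
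\begin{align*}
a_k(hx_{2k}x_{2k+1})&=Q(hx_{2k+1})\,x_{2k},& a_k(hx_{2k})&=Q(h)\,x_{2k},\\
b_k(hx_{2k}x_{2k+1})&=h\,Q(x_{2k}x_{2k+1}),& b_k(hx_{2k})&=h\,t_{2k}.
\end{align*}
For $j<k$, the operators $a_j$ and $b_j$ commute with multiplication by $x_{2k}$ and by $x_{2k+1}$. By induction, the left column shows that $H_k$ consists of the elements $c_1\cdots c_k(x_{[2k+1]})$. This settles the case of odd $n$, and the right column then settles the case of even $n$.
\end{proof}

\begin{ex}
For $n=4$ we have $P=(q_1+q_3)(q_2+q_3)+(q_1+q_2+q_3)q_4$. Choosing one factor from each product, and applying the result to $x_1x_2x_3x_4$, gives the four elements of $\cB_{[4]}$:
\begin{gather*}
(t_1x_3+t_3x_1)t_2x_4,\qquad (t_1x_3+t_3x_1)x_2t_4,\\
(t_2x_3+t_3x_2)t_1x_4,\qquad (t_2x_3+t_3x_2)x_1t_4 .
\end{gather*}
\end{ex}

We can now prove the main theorem of \cite{BBT}.

\begin{thm}\label{thm:main}
For a finite set $K\subset\NN_+$, let
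\[
\cS\cB_K:=\{t_Ix_I\cdot b\mid I\cap K=\emptyset,\ b\in\cB_K\}\subset\cR .
\]
Under the isomorphism induced by $\pi$, the set $\cB:=\bigsqcup_K\cS\cB_K$ is a basis of $\cM(\tmf,P)$, and
\[
\cM(\tmf,P)\cong\bigoplus_K\FF\langle\cS\cB_K\rangle\cong\bigoplus_K\cS_K\otimes\cM(M_K,P).
\]
Moreover $\cM(\tmf,P)$ is an $\cS$-module. On the summand indexed by $K$, the generator $t_ix_i$ acts by multiplication in $\cS_K$ if $i\notin K$, and by zero if $i\in K$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:quotient} and Lemma~\ref{lem:split} give
\[
\cM(\tmf,P)\cong\cM(\cR,P)\cong\bigoplus_K\cS_K\otimes\cM(M_K,P),
\]
together with the action of $\cS$. By Proposition~\ref{prop:kunneth} and Lemma~\ref{lem:match}, the set $\cB_K$ is a basis of $\cM(M_K,P)$. Finally, if $i\in K$ then every monomial of $M_K$ is divisible by $t_i$ or by $x_i$, so $t_ix_i\cdot M_K=0$.
\end{proof}

The dimension count of \cite[\S3]{BBT} can be read from \eqref{eq:basis}, since each operator in the product changes one $x$ to a $t$. If $|K|=2r$, then $\cB_K$ has $2^r$ elements, all of degree $r$ in the $x_i$. If $|K|=2r+1$, it has $2^r$ elements of degree $r+1$ and $2^r$ elements of degree $r$.

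Although the theorem does not require it, one can also lift $\cB$ to cycles in $\fT$. For $i\in\NN_+$ and $f\in\fT$, put
\[
\sigma_i(f):=t_ix_i\,f+u_i\,Q(f).
\]

\begin{prop}\label{prop:cycles}
Regard $b\in\cB_K$ as an element of $\fT$ by reading its monomials as normal forms. If $I=\{i_1<\dots<i_p\}$ is disjoint from $K$, then $\sigma_{i_1}\cdots\sigma_{i_p}(b)$ is a cycle in $\fT$ whose image under $\pi$ is $t_Ix_I\cdot b$.
\end{prop}

\begin{proof}
No monomial of $M_K$ contains both $t_j$ and $x_j$. So no $t_j^2$ arises in \eqref{eq:P}, and $b$ is still a cycle in $\fT$. By \eqref{eq:cartan} and \eqref{eq:letters},
\[
P\sigma_i(f)=v_iQ(f)+t_ix_iP(f)+v_iQ(f)+u_iPQ(f)=\sigma_iP(f),
\]
so each $\sigma_i$ preserves cycles. The operator $Q$ introduces no new subscripts into normal forms. Hence, when $\sigma_i$ is applied to the preceding element $f$, no letter with subscript $i$ occurs in $f$ or in $Q(f)$. It follows that $\pi(u_iQ(f))=0$ and $\pi(t_ix_if)=t_ix_i\,\pi(f)$.
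\end{proof}

\begin{rem}
In \cite{BBT} the elements of $\cB$ name classes in the associated graded of the length filtration, where the length of \eqref{eq:normal} is $|J|$. Since $Q$ lowers length, $t_Ix_I\cdot b$ is precisely the part of greatest length in the cycle of Proposition~\ref{prop:cycles}. So the two readings of $\cB$ agree. The shorter terms are needed. For instance, $t_1x_1x_2=\zeta_2^4\zeta_4\zeta_5$ is not a cycle in $\fT$, whereas $\sigma_1(x_2)=\zeta_2^4\zeta_4\zeta_5+\zeta_3^4\zeta_4^2$ is one.
\end{rem}

\section{$P_2^1$ Margolis homology of $\tmf^{\wedge m}$ and $(B\mathbb{Z}/2^{\times k})_+$}\label{sec:other}

The proof of Theorem~\ref{thm:main} used only the product rule \eqref{eq:cartan}, the values \eqref{eq:letters}, and the normal form \eqref{eq:normal} with $v_i=t_i^2$. It therefore also recovers the two other calculations in \cite[\S4]{BBT}.

\subsection{Smash powers of $\tmf$}
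The algebra $H_*(\tmf^{\wedge m})=\fT^{\otimes m}$ has one copy of each letter in each tensor factor. Give the new subscript $m(i-1)+j$ to a letter which has subscript $i$ and lies in the $j$th factor. The $x$'s and $t$'s are then indexed by $\NN_+$, and the $u$'s and $v$'s by the integers $\geq1-m$. The proof of Proposition~\ref{prop:quotient} applies with the filtration starting at $\cN_{1-m}=0$. Hence
\[
\cM(\tmf^{\wedge m},P)\cong\cM(\cR,P)\cong\bigoplus_{K}\cS_K\otimes\cM(M_K,P),
\]
with basis $\cB$. The isomorphism preserves degrees if each letter keeps the degree it had before relabelling.

\subsection{Elementary abelian $2$-groups}
In $H^*((B\mathbb{Z}/2^{\times k})_+)=\FF[x_1,\dots,x_k]$, the left action satisfies $Q(x_i)=x_i^4$ and $P(x_i)=0$. Put $u_i=x_i^2$, $t_i=x_i^4$ and $v_i=x_i^8$. Then \eqref{eq:letters} and \eqref{eq:normal} hold with all subscripts in $[k]$, and we obtain
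\[
\cM\bigl(H^*((B\mathbb{Z}/2^{\times k})_+),P\bigr)\cong\bigoplus_{K\subset[k]}\Lambda(t_ix_i\mid i\in[k]-K)\otimes\FF\langle\cB_K\rangle .
\]

\end{document}
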